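\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\title{Divide-and-colour percolation on infinite random planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'enard and Nolin proved that the site and bond percolation thresholds of the uniform infinite planar map (UIPM) are $2/3$ and $1/2$. We show that these numbers are the two ends of an exactly computable critical curve for a dependent model. Colour each cluster of bond percolation with parameter $p<1/2$ black with probability $r$. Then the black vertices percolate if and only if $r>(2-2p)/(3-2p)$. We find the corresponding curve for every regular critical Boltzmann map, including the uniform infinite planar quadrangulation, and show that it always tends to $1/2$ at the bond threshold. On the UIPM we also let the colouring probability be an arbitrary function of the cluster, and prove that the critical surface is a hyperplane.
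\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Many percolation thresholds that are out of reach on lattices can be computed on random planar maps. The method, due to Angel \cite{An}, is to reveal the map along a percolation interface. M\'enard and Nolin \cite{MN} used it to prove that $p_c^{\rm site}=2/3$ and $p_c^{\rm bond}=1/2$ on the uniform infinite planar map (UIPM), and that $p_c^{\rm bond}=1/3$ on the uniform infinite planar quadrangulation (UIPQ).

For half-planar maps, bond and face thresholds were found by Angel and Curien \cite{AC}, and the site threshold $5/9$ of quadrangulations by Richier \cite{Ri}. All three thresholds of bipartite Boltzmann maps of the half-plane are given by Budd and Curien \cite{BC}; see also \cite{Cu}. The law of the clusters is studied in \cite{BCM,CR}, and the percolation probability of the uniform infinite triangulation is computed in \cite{Me}. These works concern independent percolation.

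The present paper is about a dependent model, the \emph{divide-and-colour} model of H\"aggstr\"om \cite{Ha}. Each edge of a graph is open with probability $p$, independently. Each open cluster is then coloured black with probability $r$ and white otherwise, independently. We say that \emph{black percolates} if there is an infinite path of black vertices, whose edges may be open or closed. For $p=0$ this is site percolation. For $0<p<p_c^{\rm bond}$ the colours have dependence of unbounded range, and there is a critical value $r_c(p)$.

B\'alint, Camia and Meester \cite{BaCM} proved that $r_c\equiv1/2$ on the triangular lattice, which is self-matching. On the square and hexagonal lattices no formula is known. There, the simulations of B\'alint, Beffara and Tassion \cite{BBT1,BBT2} suggest that $r_c$ is decreasing and tends to $1/2$ as $p\uparrow p_c^{\rm bond}$. We compute $r_c$ on random maps, and confirm this picture for the UIPM and the UIPQ.

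\bigskip

Our maps are planar and rooted, and may have loops and multiple edges. Let $(q_k)_{k\ge1}$ be nonnegative weights, with $q_k>0$ for some $k\geq 3$, and give a finite map the weight $\prod_f q_{\deg f}$, the product being over its faces. We assume throughout that the weights are \emph{regular critical} in the sense of \cite{Mi,Bu}. Large maps with these weights converge locally to a one-ended, locally finite map with finite faces, the \emph{infinite Boltzmann map} \cite{BS,St}. The UIPM corresponds to $q_k=12^{-k/2}$, and the UIPQ to $q_k=\frac1{12}\mathbf 1_{k=4}$. Uniform infinite $d$-angulations, $d\ge3$, are further examples.

Call an edge \emph{black} if both its endpoints are black. We say that \emph{white $*$-percolates} if some infinite path in the dual map crosses no black edge. Equivalently, there is an infinite sequence of distinct white vertices in which consecutive terms share a face.

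\subsection{Organization of the paper and main results}

Section \ref{s:tools} recalls the facts about Boltzmann maps that we use. Section \ref{s:peeling} contains two estimates, which turn the sign of a drift into a statement about the full-plane map. In Section \ref{s:dac} we construct an exploration of the divide-and-colour model that keeps a Markovian boundary condition in spite of the dependence. Its drift is an exit moment of a walk in a quadrant, which we compute by reflecting the map. Section \ref{s:general} treats general colouring rules on the UIPM.

Almost sure statements refer to the joint law of the map and the colouring. By Fubini's theorem and monotonicity in $r$, they give, for each $p$, the critical value on almost every map.

\begin{theorem}\label{t:main}
On the UIPM for $0\le p<1/2$, and on the UIPQ for $0\le p<1/3$, black percolates almost surely if $r>r_c(p)$, and almost surely does not percolate if $r\le r_c(p)$, where
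\[
r_c^{\rm UIPM}(p)=\frac{2-2p}{3-2p},\qquad
r_c^{\rm UIPQ}(p)=\frac13+\frac{2}{6+3\sqrt{(1+5p)/(1-p)}}.
\]
\end{theorem}

This is a special case of a general formula. Let $W_i$ be the total weight of the finite maps whose root face has degree $i$, this face carrying no weight, and set $W_0=1$. Let $\gamma=\limsup W_i^{1/i}$ and
\begin{equation}\label{e:w}
w_i=W_i\gamma^{-i-2},\qquad w(y)=\sum_{i\ge0}w_i\,y^{-i-1}\quad(y\ge1),\qquad g=-w'(1).
\end{equation}

\begin{theorem}\label{t:boltz}
On a regular critical infinite Boltzmann map, $p_c^{\rm bond}=g/(1+g)$ almost surely. For $0<p<p_c^{\rm bond}$, put $v=p/(1-p)$, let $y>1$ be the solution of $w(1)-w(y)=v(y-1)$, and define
\begin{equation}\label{e:rc}
r_c(p)=\frac{g+v^2/w'(y)}{g-v},\qquad r_c(0)=1-\frac{w(1)^2}{g\,w_0}.
\end{equation}
For every $0\le p<p_c^{\rm bond}$ and $r\in[0,1]$, almost surely,
\[
\text{black percolates}\iff r>r_c(p),\qquad
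\text{white $*$-percolates}\iff r<r_c(p).
\]
Moreover $r_c(p)\to1/2$ as $p\uparrow p_c^{\rm bond}$, whatever the weights.
\end{theorem}

Theorem \ref{t:boltz} contains the three thresholds of \cite{MN}. Its new content is the range $0<p<p_c^{\rm bond}$.

On the UIPM we can go further. View a finite open cluster $C$ as a map, together with the closed half-edges attached to its vertices. A \emph{colouring rule} is any function $\rho$ from such objects to $[0,1]$. Given the edges, each cluster $C$ is now black with probability $\rho(C)$, independently. No monotonicity or ellipticity is assumed.

\begin{theorem}\label{t:rule}
For each $0\le p<1/2$ there is a probability measure $\mu_p$ on finite clusters such that, for every colouring rule $\rho$, almost surely on the UIPM,
\[
\text{black percolates}\iff \int\rho\,d\mu_p>\frac{2-2p}{3-2p}.
\]
The measure $\mu_p$ is defined in \eqref{e:mu}. For $p=0$, it gives mass $\frac{d-1}{36}(5/6)^{d-2}$ to the vertex of degree $d$.
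\end{theorem}

Here are two consequences. Given bond percolation, colour the dual clusters by fair coins and keep the edges that separate faces of different colours. The edges kept are open. On a finite map they form a uniform even subgraph of the open subgraph (see \cite{GJ}), and we use the same name on the UIPM.

\begin{corollary}\label{c:cor}
The following hold almost surely on the UIPM.
\begin{itemize}
\item[(i)] For bond percolation with any fixed parameter larger than $1/2$, the uniform even subgraph of the open subgraph has an infinite component.
\item[(ii)] The vertices of degree at least $d$ percolate if and only if $d\le8$. The vertices of degree at most $d$ percolate if and only if $d\ge14$.
\end{itemize}
\end{corollary}

We do not treat heavy-tailed face degrees. Our proof of Theorem \ref{t:rule} uses the self-duality of the UIPM, so it does not apply to the UIPQ.

\section{Main tools}\label{s:tools}

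The letters $c$ and $C$ denote positive constants. They may depend on the weights and on the parameters of the model.

\subsection{Counting maps with a boundary}

The root face of a map with a boundary is called \emph{external}, and its degree is the \emph{perimeter}. If all odd weights vanish, then only even perimeters occur, and all asymptotics are taken along even integers. Put $\nu_k=q_{k+2}\gamma^k$ for $k\ge-1$. By \cite{Bu}, $\nu_k$ decays exponentially, and
\begin{equation}\label{e:nu}
\sum_k\nu_k+2\sum_iw_i=1,\qquad \sum_kk\nu_k=2\sum_i(i+2)w_i,\qquad w_i\sim Ci^{-5/2}.
\end{equation}
By the one-cut lemma \cite{BBG}, there is a positive, absolutely continuous measure $\kappa$ on $[-1,1]$ such that
\begin{equation}\label{e:cut}
w(y)=\int\frac{\kappa(dt)}{y-t}.
\end{equation}

\subsection{Spatial Markov property}

Let $\bP_\ell$ be the law of the infinite Boltzmann map with a boundary of perimeter $\ell$, not necessarily simple. It is invariant under reflection and under moving the root along the boundary. Doubling the root edge of the infinite Boltzmann map gives $\bP_2$.

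The boundary is a cyclic sequence of $\ell$ \emph{corners} and $\ell$ \emph{sides}, which we read from left to right. Several corners may belong to the same vertex. Two sides belong to the same edge exactly when that edge is a bridge. To \emph{peel} a side is to delete its edge and to discard the finite component, if one appears. There are three kinds of outcome.
\begin{itemize}
\item \emph{Face $k$}, for $k\ge-1$. The edge bordered an inner face of degree $k+2$. The peeled side is replaced by $k+1$ sides.
\item \emph{Left cut $i$}, for $i\ge0$. The edge was a bridge, and the finite component carried the $i$ sides and $i+1$ corners immediately to the left of the peeled side. These are removed, together with both sides of the bridge. The two corners flanking the removed interval merge.
\item \emph{Right cut $i$}, defined symmetrically.
\end{itemize}

Under the \emph{free law} $\P$, the outcomes are independent. Face $k$ has probability $\nu_k$, and each of the two cuts $i$ has probability $w_i$. The perimeter $L$, which changes by $k$ or by $-i-2$, is then a centred random walk by \eqref{e:nu}.

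We use the following results of Budd \cite{Bu}; see also \cite{Cu}. The walk $L$, killed on leaving the positive integers, has a positive harmonic function $h$ and a positive superharmonic function $h_\bullet$, with
\[
h(\ell)\sim C\ell^{1/2},\qquad h_\bullet(\ell)\asymp\ell^{-1/2}.
\]
Peel a map with law $\bP_\ell$, choosing the sides from the past and from independent coins. Given the past, the current map has law $\bP_L$, where $L$ is its perimeter. The discarded components are independent finite Boltzmann maps, given their perimeters. The perimeter tends to infinity with the number of sides peeled. Finally, if $A$ is an event determined at a finite stopping time $\tau$, then
\begin{equation}\label{e:doob}
\bP_\ell(A)=\E\Big[\frac{h(L_\tau)}{h(\ell)};\ A,\ L\ge1\text{ up to time }\tau\Big].
\end{equation}

Always peeling a side next to the oldest corner gives an \emph{exhaustive} exploration. Indeed, degrees are finite, so every corner is eventually removed, and hence so is every vertex.

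\section{Two estimates for the peeling process}\label{s:peeling}

Our explorations are made of \emph{steps}. A step consists of some coin tosses, possibly followed by the peeling of one side. Steps are grouped into \emph{rounds}, by rules that can also be run under $\P$. The \emph{size} of a round is
\[
N=1+(\text{number of steps})+(\text{sum of the positive increments of }L).
\]

Suppose that the number $\tau$ of steps in a round has an exponential tail under $\P$. Then so does $N$, and by \eqref{e:doob} the round also ends almost surely under $\bP_\ell$. If $\xi_j$ is the increment of $L$ at step $j$, then
\begin{equation}\label{e:tail}
\P\Big(\sum_{j\le\tau}|\xi_j|>t\Big)\le Ct^{-3/2}.
\end{equation}
Indeed, the probability that some $|\xi_j|$ with $j\le\tau$ exceeds $t$ is $O(t^{-3/2})$, and $\sum_{j\le\tau}(|\xi_j|\wedge t)$ has second moment $O(t^{1/2})$ by Wald's identities. Also, let $S_n$ be a centred random walk whose increments have tails $O(t^{-3/2})$. Truncation at $t$ and Kolmogorov's inequality give
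\begin{equation}\label{e:max}
\P\Big(\max_{j\le n}|S_j|>t\Big)\le Cnt^{-3/2}.
\end{equation}

In the two lemmas below, $N_n$ is the size of round $n$ and $L_n$ is the perimeter at its end. In the applications, $a_n$ is the length of one of two arcs of the boundary.

\begin{lemma}\label{l:short}
Suppose that under $\P$ the rounds are i.i.d., that $N_1$ has an exponential tail, and that $L_1-L_0$ is not constant. Let $Z_n\le N_n$ be a fixed function of round $n$, with $\E Z_1<0$. Let $(a_n)$ be adapted, with $a_0\le1$ and $a_n\le\max(a_{n-1}+Z_n,N_n)$. Then, with $\bP_\ell$-probability tending to $1$ as $\ell\to\infty$,
\begin{equation}\label{e:good}
L_n>a_{n-1}+N_n\ \text{ for all }n\ge1,\qquad\text{and}\qquad L_n-a_n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
For small $\delta>0$ we have $\E e^{\delta Z_1}<1$ and
\[
\E e^{\delta a_n}\le\E e^{\delta a_{n-1}}\,\E e^{\delta Z_1}+\E e^{\delta N_1}.
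\]
So $\P(a_{n-1}+N_n>x)\le Ce^{-cx}$, uniformly in $n$. The density in \eqref{e:doob} after $n$ rounds has second moment at most $C(\ell+n\E N_1)/\ell\le Cn$. By the Cauchy--Schwarz inequality,
\[
\bP_\ell(a_{n-1}+N_n>x)\le C\sqrt n\,e^{-cx}.
\]
Given $\varepsilon>0$, we can therefore choose $K$, independent of $\ell$, such that with probability at least $1-\varepsilon$ we have $a_{n-1}+N_n\le K(1+\log n)$ for all $n$.

The concentration inequality for nondegenerate random walks gives $\P(L_n=j)\le Cn^{-1/2}$. Hence $\E[L_n^{-1/2};L_n\ge1]\le Cn^{-1/4}$. Under $\bP_\ell$, the process $h_\bullet(L)/h(L)\asymp1/L$ is a positive supermartingale. Its maximal inequality and \eqref{e:doob} give
\[
\bP_\ell\Big(\min_{m\ge n}L_m\le x\Big)\le Cx\,\bE_\ell[1/L_n]\le Cx\,\ell^{-1/2}n^{-1/4}.
\]
Take $x=2K(1+\log 2n)$ and sum over $n=1,2,4,\dots$. With probability $1-O(\ell^{-1/2})$, we get $L_n>2K(1+\log n)$ for all $n$. Since $a_n\le a_{n-1}+N_n$, the two bounds imply \eqref{e:good}.
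\end{proof}

\begin{lemma}\label{l:cut}
Let $(a_n)$ take nonnegative integer values, with $a_0=0$. Suppose that round $n$ is run, and $a_n$ is computed from it, by a rule that depends only on $a_{n-1}$. Assume the following under $\P$.
\begin{itemize}
\item[(i)] Given $a_{n-1}$, the size $N_n$ has an exponential tail, uniformly in $a_{n-1}$. If $a_{n-1}\geq1$, the first step peels a side with probability bounded below.
\item[(ii)] If $a_{n-1}\ge1$, the round produces a variable $Z_n\le N_n$ with a fixed law, such that $\E Z_n=0$ and $\P(Z_n\le-t)\asymp t^{-3/2}$. If moreover $a_{n-1}+Z_n>N_n$, then $a_n=a_{n-1}+Z_n$. In all other cases $a_n\le N_n$.
\item[(iii)] From every state, the chain $(a_n)$ can reach arbitrarily large values.
\end{itemize}
Let $G_n$ be the event that, up to the end of round $n$, the perimeter stays in $[\ell/2,2\ell]$ and $a_m+N_m\le\ell/8$. Fix a direction, left or right. For all large $\ell$, with $\bP_\ell$-probability at least $c$, there is an $n$ such that $G_n$ holds and the first step of round $n+1$ is a cut in that direction which leaves a perimeter smaller than $a_n$.
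\end{lemma}

\begin{proof}
Let $\sigma$ be the first $n$ with $a_n\ge x$. We first show that $\E\sigma\le C_1x^{3/2}$ for large $x$. Put $V(a)=(a^+)^{3/2}$. For a round started from $a\ge1$ and ending at $a'$, (ii) gives
\[
V(a')\ge V(a+Z)-N^{3/2}\mathbf 1_{a+Z\le N}.
\]
The expectation of the last term tends to $0$ as $a\to\infty$. Since $V$ is convex and $Z$ is centred,
\[
\E V(a+Z)-V(a)=\E\big[V(a+Z)-V(a)-V'(a)Z\big]\ge\tfrac12a^{3/2}\,\P(Z\le-a)\ge c.
\]
So there is an integer $K$ such that $V$ has drift at least $c$ above $K$.

Group the rounds into blocks. A block started above $K$ is a single round. Any other block lasts until the chain exceeds $K$. By (iii), each block has expected duration at most $C$, and it increases $V$ by at least $c$ in expectation. Let $J$ be the number of blocks up to $\sigma$, where $x>K$. Up to that time, $V(a_n)\le(2x)^{3/2}+(2N_n)^{3/2}\mathbf 1_{N_n>x}$. Optional stopping gives
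\[
c\,\E[J\wedge j]\le(2x)^{3/2}+o(1)\,\E[J\wedge j]\qquad(x\to\infty),
\]
uniformly in $j$. This proves the claim.

Now take $x=2\eta\ell$, with $\eta>0$ small. By Markov's inequality and \eqref{e:max}, there are $\delta$ and $C_2$, independent of $\eta$, such that each of the following events has $\P$-probability at least $7/8$ for large $\ell$:
\begin{itemize}
\item $\sigma\le8C_1x^{3/2}$;
\item the partial sums of the first $\delta x^{3/2}$ variables $Z_n$ after time $\sigma$ stay in $[-x/2,x/2]$;
\item the first $(8C_1+\delta)x^{3/2}$ sizes are smaller than $x/2$, and their sum is at most $C_2x^{3/2}$.
\end{itemize}
By \eqref{e:max} again, the perimeter leaves $[\ell/2,2\ell]$ within $C_2x^{3/2}$ steps with probability at most $C\eta^{3/2}$. Fix $\eta\le1/40$ so that this is at most $1/8$. Then, with probability at least $1/2$, the event $G_n'=G_n\cap\{a_n\ge\eta\ell\}$ holds for all $n\in[\sigma,\sigma+\delta x^{3/2}]$. The density in \eqref{e:doob} is bounded below on $G_n$, so
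\[
\sum_n\bP_\ell(G_n')\ge c\,\ell^{3/2}.
\]
On $G_n'$, the next step is a cut of the required kind with conditional probability at least
\[
c\sum_{1\le j<\eta\ell}w_{L_n-j-2}\,\frac{h(j)}{h(L_n)}\ge c\,\ell^{-3/2}.
\]
Such a cut takes the perimeter below $\ell/2$. The corresponding events are therefore disjoint for different $n$, and we conclude by summing over $n$.
\end{proof}

\section{Divide-and-colour percolation on Boltzmann maps}\label{s:dac}

Unless stated otherwise, we assume that $v=p/(1-p)<g$ and $r<1$. The case $r=1$ is trivial.

\subsection{Exploration process}

Define a law $\bP_{\ell,b}$ on coloured maps as follows. Sample a map from $\bP_\ell$, and bond percolation on it. Distinguish $b$ consecutive boundary corners, called the \emph{black arc}. The clusters that meet this arc are black, and the other clusters are coloured independently as usual. The remaining $f=\ell-b$ corners are called \emph{free}. Note that the colouring does not depend on the states of edges whose endpoints both lie on the black arc.

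Let $\cB$ be the event that a black path joins the black arc to infinity. Let $\cW$ be the event that a dual path crossing no black edge joins the external face to infinity.

Suppose that $b,f\ge1$. Let $\alpha$ be the rightmost corner of the black arc, and let $\beta$ be the next corner. A round begins with a coin that is black with probability $r$. This coin gives the colour of the cluster of $\beta$, \emph{unless} that cluster meets the black arc, in which case the coin is ignored.

If the coin is black, then $\beta$ is black in either case. We add it to the black arc and end the round, having learnt nothing about the map. If the coin is white, we run the following \emph{probe} to find out whether it must be ignored. For $p=0$, the probe amounts to turning around a white vertex as in \cite{Ri,BC}. Its steps are those of the bond explorations in \cite{AC,CR}.

\bigskip

The probe maintains an \emph{open arc} of $Y$ sides whose edges are open. The arc ends at $\beta$ on the right, and its left end is called the \emph{tip}. Let $F$ be the number of sides between $\alpha$ and the tip. Initially $(F,Y)=(1,0)$.

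At each step, consider the side $e$ to the left of the tip, and toss a coin that shows heads with probability $p$. This coin gives the state of the edge of $e$, heads meaning open, unless the other side of that edge is already in the open arc. On heads the edge is open in either case, and we add $e$ to the open arc. On tails we peel $e$. By induction, given the past, the current map has law $\bP_L$, the edges of the open arc are open, and all other edges are independent with parameter $p$. The increments are:
\begin{center}
\begin{tabular}{lcc}
step & probability under $\P$ & increment of $(F,Y)$\\ \hline
heads & $p$ & $(-1,\,1)$\\
face $k$ & $(1-p)\nu_k$ & $(k,\,0)$\\
left cut $i$ & $(1-p)w_i$ & $(-i-2,\,0)$\\
right cut $i$ & $(1-p)w_i$ & $(-1,\,-i-1)$
\end{tabular}
\end{center}
The probe stops as soon as one of two things happens. It \emph{closes} if $Y<0$, which means that the open arc has been discarded. It \emph{touches} if $F\le0\le Y$. From now on $F$ and $Y$ denote the final values. The mean increment of $Y$ is $(1-p)(v-g)<0$, and its increments are at most $1$. So the duration has an exponential tail under $\P$. The same holds for the \emph{complete probe}, which ignores $F$ and runs until $Y<0$.

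Define
\begin{equation}\label{e:X}
(X,X')=\begin{cases}(1,-1)&\text{if the coin is black},\\ (F+Y,-1)&\text{if the probe touches},\\ (0,F+Y-1)&\text{if the probe closes}.\end{cases}
\end{equation}
The new perimeter is $L'=b+f+X+X'$, and each of $X$, $X'$, $F$ and $Y+1$ is at most $N$. Call a touch \emph{irregular} if $b+F\le0$, and a closing \emph{irregular} if $f+Y<0$. All other rounds are \emph{regular}.

\begin{lemma}\label{l:round}
Start a round from $\bP_{\ell,b}$, and condition on its steps.
\begin{itemize}
\item[(a)] After a regular round, the coloured map has law $\bP_{L',b'}$, where $L'-b'=(f+X')^+$. The new black arc is joined to the old one by black paths. If $\cB$ holds for the old map, then it holds for the new one.
\item[(b)] After an irregular closing, $L'<b+N$. If $L'>N$, the coloured map has law $\bP_{L',b'}$, where the new black arc is part of the old one and $L'-b'\le N$.
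\item[(c)] After an irregular touch, $L'<f+N$. If $L'>N$, the black arc has been discarded, the open arc is intact, and all other sides are old sides.
\end{itemize}
\end{lemma}

\begin{proof}
Every peeled edge is incident to the cluster of $\beta$. It is closed, unless its other side is in the open arc. In the cases that we have to describe, this exception only occurs at a right cut inside the open arc, and the discarded part then has no corner of the black arc. So the clusters of the new map are the restrictions of the old clusters.

(a) The case of a black coin was treated above.

At a regular touch, the tip merges with a corner of the black arc, so the cluster of $\beta$ is black. We add the open arc to what remains of the black arc, which gives $b+F+Y$ corners. The edges of the open arc can now be resampled without changing any colour, so the law is as claimed. An endpoint of a peeled edge keeps a corner between $\alpha$ and $\beta$ for as long as it stays in the map. Hence, if it remains at the end, it lies on the new black arc. An infinite black path from the old arc therefore has a final portion that lies in the new map and starts on the new arc.

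At a regular closing, the open arc is cut off by a closed bridge, and no corner of the black arc has been discarded. So the whole cluster of $\beta$ has been removed, and it is white. The remaining edges and colours are unconditioned. Every peeled edge has a white endpoint, so black paths from the black arc stay in the new map. There remain $(f+F+Y-1)^+$ free corners.

(b) Here $L'=b+(f+Y)+F-1<b+N$. The new boundary consists of the $L'$ sides to the left of the last peeled side. If $L'>N$, these are the $F$ sides leading to $\alpha$, followed by part of the black arc. The cluster of $\beta$ has again been removed, although it may have been black.

(c) Here $L'=f+(b+F)+Y-1<f+N$. The last step is a left cut that discards the whole black arc, and the new boundary consists of the $L'$ sides to the right of the tip.
\end{proof}

\subsection{Derivation of $r_c$}

\begin{lemma}\label{l:drift}
The number $r_c=r_c(p)$ defined in \eqref{e:rc} lies in $(0,1)$, and
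\[
\E X=-\E X'=\frac{r-r_c}{1-r_c}.
\]
\end{lemma}

\begin{proof}
The increments of $F+Y$ are centred, so $\E[F+Y]=1$ at the end of the probe. Put $m=\E[F+Y;\text{ the probe closes}]$. By \eqref{e:X},
\[
\E X=-\E X'=1-(1-r)m.
\]
We have to show that $m=1/(1-r_c)$.

\emph{Reflection.} Let $(\bar F,\bar Y)$ be the final position of the complete probe. We claim that
\begin{equation}\label{e:reflect}
m=\E[\bar F+\bar Y;\ \bar Y=-1].
\end{equation}
Run the complete probe from a corner $\beta$ under $\bP_\ell$. By \eqref{e:doob}, the law of its sequence of steps converges to the free law in total variation as $\ell\to\infty$. In particular, with probability tending to $1$, it does not go around the boundary. In that case it removes the cluster of $\beta$ and peels only edges incident to this cluster. So the final map $\mathbf m'$ is the infinite component of the complement of the cluster, and its perimeter is $\ell+\bar F+\bar Y-1$.

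The corner to the left of $\beta$ belongs to $\mathbf m'$ if and only if $F$ stays positive before the last step. This is the event that the ordinary probe closes. The corner to the right of $\beta$ belongs to $\mathbf m'$ if and only if $\bar Y=-1$. Reflecting the map exchanges these two events and preserves the perimeter of $\mathbf m'$. Letting $\ell\to\infty$, we find that under $\P$ the variable $\bar F+\bar Y$ has the same sub-probability law on the two events. This proves \eqref{e:reflect}.

\emph{Computation.} The right side of \eqref{e:reflect} involves no constraint on $F$. Call a step \emph{vertical} if it changes $Y$, which has probability $\lambda=p+(1-p)w(1)$. Split the sequence of steps after each vertical one. A vertical step always changes $F$ by $-1$. So the increments of $F$ over the pieces are i.i.d.\ and independent of those of $Y$. Since $F+Y$ is centred, their mean is $(1-p)(g-v)/\lambda$. If $T$ is the number of vertical steps in the complete probe, then
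\[
m=\frac{(1-p)(g-v)}{\lambda}\,\E[T;\bar Y=-1].
\]
For $p=0$ we have $T=1$ and $m=gw_0/w(1)^2$, as required.

Let $p>0$ and $s=-w'(y)$. Strict convexity of $w$ shows that $y$ is well defined and that $s<v<g$. Let $\zeta(t)$ be the generating function of the number of vertical steps that the unstopped walk $Y$ needs to reach $1$. It is the smallest solution in $(0,1]$ of
\begin{equation}\label{e:zeta}
p/\zeta+(1-p)\,w(1/\zeta)=\lambda/t.
\end{equation}
In particular $\zeta(1)=1/y$. Take a nonnegative path from $0$ to $i$, put a step $+1$ in front of it, and reverse the order of the increments. This is a bijection onto the paths that reach $i+1$ for the first time at their last step. Hence
\[
\E[t^T;\bar Y=-1]=\sum_{i\ge0}\frac{\lambda\,\zeta(t)^{i+1}}{tp}\cdot\frac{t(1-p)w_i}{\lambda}=\frac{w(1/\zeta(t))}{v}.
\]
By \eqref{e:zeta}, the derivative of $1/\zeta$ at $t=1$ is $-\lambda/((1-p)(v-s))$. Therefore
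\[
m=\frac{s(g-v)}{v(v-s)},\qquad 1-\frac1m=\frac{g-v^2/s}{g-v}=r_c.
\]

As $0<m<\infty$, we have $r_c<1$. By \eqref{e:cut},
\[
v=\int\frac{\kappa(dt)}{(1-t)(y-t)},\qquad g=\int\frac{\kappa(dt)}{(1-t)^2},\qquad s=\int\frac{\kappa(dt)}{(y-t)^2}.
\]
The Cauchy--Schwarz inequality gives $v^2<gs$, so $r_c>0$. In the same way $w(1)^2<gw_0$, which covers $p=0$.
\end{proof}

Both $\P(X\le-t)$ and $\P(X'\le-t)$ are of order $t^{-3/2}$. The upper bound follows from \eqref{e:tail}, and the lower bound from a cut at the first step.

\subsection{Proof of Theorem \ref{t:boltz}}

\paragraph{Step 1: at $r=r_c$, we have $\bP_{\ell,\ell}(\cB)\le1-c$ for large $\ell$.}
Let $a_n$ be the number of free corners, so that $a_0=0$. When there is no free corner, a round consists of peeling one side. An outcome face $k$ with $k\ge1$ creates $k$ free corners, and the other outcomes create none. When there is a free corner, we perform the round described above. After an irregular closing, we repaint all boundary clusters black and take the whole boundary as the black arc. This preserves $\cB$ if it holds.

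Under $\P$, the transition from $a\ge1$ is thus to $0$ after an irregular closing, and to $(a+X')^+$ otherwise. Conditions (i) and (ii) of Lemma \ref{l:cut} hold with $Z=X'$. For (iii), consider a probe that reveals many faces of degree at least $3$ and then makes the right cut $0$. It closes regularly, and $X'$ can be arbitrarily large.

On $G_n$ there is no irregular touch, by Lemma \ref{l:round}(c). So the exploration follows this chain, and $\cB$ for the initial map implies $\cB$ for the current one. Suppose that the next round starts with a left cut that leaves a perimeter smaller than $a_n$. Then the whole black arc lies in a finite component, attached to $\beta$ by a closed bridge. The coin of $\beta$ is white and is not ignored, so $\cB$ fails. By Lemma \ref{l:cut}, this happens with probability at least $c$.

\paragraph{Step 2: at $r=r_c$, we have $\bP_{\ell,0}(\cW)\le1-c$ for large $\ell$.}
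Now let $a_n$ be the number of corners of the black arc. When it is zero, toss the colour coin of some corner. If the coin is black, this corner becomes the black arc. If it is white, remove the cluster of the corner by a complete probe. When the black arc is not empty, perform a round, and complete the probe if it touches irregularly. As long as the perimeter exceeds $N$, a completed probe leaves the law $\bP_{L,0}$.

Lemma \ref{l:cut} applies with $Z=X$, and (iii) holds because $r_c>0$. On $G_n$ there is no irregular closing, by Lemma \ref{l:round}(b). No vertex is ever repainted, so $\cW$ for the initial map implies $\cW$ for the current one. If a round starts with a right cut that leaves a perimeter smaller than $a_n$, then all remaining boundary corners are black, and $\cW$ fails. This happens with probability at least $c$.

\paragraph{Step 3: absence of percolation.}
Run an exhaustive exploration under $\bP_2$, revealing the states of the removed edges. Once a given vertex has been removed, the conditional probability that its open cluster is infinite is at most $\bP_{L,L}(\cB)$. By Step 1, this is eventually at most $1-c$. By L\'evy's zero--one law, all open clusters are finite. The same argument applies under every $\bP_\ell$.

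It follows that changing finitely many edges, or the colours of finitely many clusters, affects only finitely many vertices. Such a change does not affect whether black percolates or whether white $*$-percolates. In particular we may work under $\bP_2$.

Next, mark the oldest corner. While a marked corner remains, peel a side next to it, and mark the corner at the other end if the edge is open. This removes one cluster in finitely many steps. Reveal the colours of the removed vertices and repeat. This exploration is exhaustive, and after each repetition the current coloured map has conditional law $\bP_{L,0}$.

At these times, a removed vertex lies in an infinite black component with conditional probability at most $\bP_{L,L}(\cB)$. A removed face starts an infinite dual path crossing no black edge with conditional probability at most $\bP_{L,0}(\cW)$. Steps 1 and 2 and L\'evy's law show that neither kind of percolation occurs at $r=r_c$. By monotonicity, black does not percolate for $r\le r_c$, and white does not $*$-percolate for $r\ge r_c$.

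\paragraph{Step 4: black percolates for $r>r_c$.}
Start from $\bP_{\ell,\ell-1}$, perform rounds, and let $a_n$ be the number of free corners. If it becomes zero, shorten the black arc by one corner. The resulting colouring can be coupled to have fewer black vertices than the previous one.

Since $\E X'<0$, Lemma \ref{l:short} applies with $Z=X'$. On the event \eqref{e:good} there is no irregular touch, and Lemma \ref{l:round}(a),(b) gives $a_n\le\max(a_{n-1}+X_n',N_n)$. It also shows that every vertex of the current black arc is joined to the initial arc by a path that is black in the original colouring. The number $L_n-a_n$ of corners of this arc tends to infinity, so $\cB$ occurs. Thus $\bP_{\ell,\ell-1}(\cB)\to1$.

Let $\pi(\ell)$ be the probability that black percolates under $\bP_{\ell,0}$. Finite changes are irrelevant, so $\pi(\ell)\ge\bP_{\ell,\ell-1}(\cB)\to1$. For the same reason, $\pi(2)=\bE_2[\pi(L)]$, where $L$ is the perimeter after any fixed number of peeled sides. Since $L\to\infty$, we obtain $\pi(2)=1$.

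\paragraph{Step 5: white $*$-percolates for $r<r_c$.}
Start from $\bP_{\ell,1}$, and let $a_n$ be the number of corners of the black arc. After an irregular touch, repaint the cluster of $\beta$ black and take the open arc as the new black arc. This only adds black vertices. Lemma \ref{l:short} applies with $Z=X$, and on the event \eqref{e:good} there is no irregular closing.

Let $\mathcal D$ be the set of faces of the initial map that can be reached from its external face without crossing a black edge. We claim that every current side outside the black arc borders a face of $\mathcal D$. New sides remain outside the black arc only after a closing. In that case all peeled edges have a white endpoint, so the revealed faces belong to $\mathcal D$, and the claim follows by induction.

The number of such sides tends to infinity, so $\mathcal D$ is infinite. Thus $\bP_{\ell,1}(\cW)\to1$, and we conclude as in Step 4.

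\paragraph{Step 6: the bond threshold.}
Step 3 shows that $p_c^{\rm bond}\ge g/(1+g)$. For completeness we give the usual drift argument for the converse. Let $g/(1+g)<p<1$. Maintain an arc of corners that are joined by open paths to an initial arc of $\ell-1$ corners. Let $a_n\ge1$ count the other corners, shortening the arc when necessary.

A round examines the side to the right of the arc. If its edge is open, we extend the arc and resample the edge, which is harmless because both its endpoints are joined to the initial arc. Otherwise we peel the side. Put $Z=-1$, $k$, $-1$ or $-i-2$ for an open edge, face $k$, left cut $i$ or right cut $i$, respectively. By \eqref{e:nu}, $\E Z=(1-p)g-p<0$. On the event \eqref{e:good} the arc survives, and $a_n=\max(a_{n-1}+Z_n,1)$. Lemma \ref{l:short} and the last argument of Step 4 give an infinite open cluster almost surely.

\paragraph{Step 7: the limit at $p_c^{\rm bond}$.}
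As $v\uparrow g$, we have $y\downarrow1$. The asymptotics of $w_i$ in \eqref{e:nu} give $g-s\sim C\sqrt{y-1}$, where $s=-w'(y)$. Since $v$ is the average of $-w'$ over $[1,y]$, it follows that $g-v\sim\frac23(g-s)$. Hence
\[
g-v^2/s=2(g-v)-(g-s)+o(g-v)\sim\tfrac12(g-v),
\]
and $r_c\to1/2$. \qed

\subsection{The UIPM and the UIPQ}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $M(u)$ count rooted maps with weight $1/12$ per edge and $u$ per side of the root face. By \cite{Tu}, $M(1)=4/3$ and
\[
M(u)=1+\frac{u^2M(u)^2}{12}+\frac u{12}\cdot\frac{uM(u)-M(1)}{u-1}.
\]
The radius of convergence is $6/5$. For the UIPM we therefore have $\gamma^2=25/3$ and $w(y)=\frac3{25y}M\big(\frac6{5y}\big)$. Solving the quadratic equation gives, for $z\in(0,1]$,
\[
y=1+\frac{2(1-z)^2}{5z},\qquad w(y)=\frac{z(3-2z)}{5(2-z)},\qquad -w'(y)=\frac{z^2(3-z)}{(1+z)(2-z)^2}.
\]
Thus $g=1$ and $v=z/(2-z)$, that is, $z=2p$. Formula \eqref{e:rc} becomes $r_c=(2-z)/(3-z)$.

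For the UIPQ, $W_{2k}=2^{k+1}(2k)!/(k!\,(k+2)!)$ and $\gamma^2=8$; see \cite{Cu}. This gives
\[
y=\frac{z+z^{-1}}2,\qquad w(y)=\frac{3z-z^3}{12},\qquad -w'(y)=\frac{z^2}2 .
\]
Thus $g=1/2$ and $v=z(2+z)/6$, that is, $(1+z)^2=(1+5p)/(1-p)$. Formula \eqref{e:rc} becomes $r_c=(5+z)/(9+3z)$. In both cases the value at $z=0$ agrees with $r_c(0)$.
\end{proof}

As a check, for triangulations $y-1$ and $w(y)$ are proportional to $(1-z)^2/z$ and $2z-z^2$. Then \eqref{e:rc} gives $r_c\equiv1/2$, as self-matching predicts.

\begin{proof}[Proof of Corollary \ref{c:cor}(i)]
The UIPM has the same law as its dual \cite{MN}. So it suffices to show that, for $p<1/2$ and $r=1/2$, the duals of the edges with endpoints of different colours have an infinite component. If they do not, then every finite set is surrounded by a monochromatic circuit. But $1/2<r_c(p)$, so white $*$-percolates, and by symmetry so does black. This excludes circuits of either colour around a sufficiently large set.
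\end{proof}

\section{Arbitrary colouring rules on the UIPM}\label{s:general}

For a general rule, the colour of a cluster cannot be drawn before the cluster is known. We therefore pass to the dual map, which is again a UIPM, and colour its faces. The duals of closed edges are called \emph{walls}. The clusters become \emph{cells}, that is, maximal sets of faces connected without crossing a wall. They are finite because $p<1/2$. Here $g=1$ and $\nu_k=\frac1{12}(5/6)^k$.

\subsection{Exploration process}

Between rounds, the current map has law $\bP_L$ and its boundary edges are walls. The other edges are walls independently with probability $1-p$, and the cells are coloured according to $\rho$. Each boundary side carries the colour of the face outside it. The black sides form one arc and the white sides another. This is the boundary condition used for face percolation in \cite{AC}.

A round first peels the rightmost black side. If the outcome is a cut, the round ends. Otherwise a face is revealed, and its remaining sides are declared \emph{pending}. As long as there is a pending side, take the leftmost one and toss a coin. With probability $1-p$, declare it a wall. With probability $p$, peel it. As in the probe, the coin gives the state of the edge, unless its other side is already known to be a wall. New sides are pending. In each discarded component, reveal the states of the remaining edges.

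When no pending side is left, the cell $\mathcal C$ of the first face is known, and we colour it. The conditional law of the current map is again the one described above.

After the first step, the number of pending sides changes by $-1$, $k$, $-1$ or $-i-2$ for a wall, face $k$, left cut $i$ or right cut $i$, respectively, until it drops to $0$ or below. The mean increment is $pg-(1-p)=2p-1<0$. So $N$ has an exponential tail under $\P$.

Let $D$ be the number of new sides left on the boundary at the end of the round. Let $R$ be the number of old sides removed to the right of the first peeled side. If the round starts with a cut, then $D=0$. Define
\begin{equation}\label{e:mu}
\mu_p(\,\cdot\,)=\frac{\E[D;\ \mathcal C\in\cdot\,]}{\E D},\qquad Z=D\,\mathbf 1_{\mathcal C\text{ is white}}-R.
\end{equation}
For $p=0$, a face of degree $d$ is revealed with probability $\nu_{d-2}$, and then $D=d-1$. So $\E D=3$, and $\mu_0$ is as stated in Theorem \ref{t:rule}.

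Let $a$ be the number of white sides before the round. If the final perimeter exceeds $a+N$, then some old black side has survived. So no cut has gone around the boundary, and the round is described by the same rule as under $\P$. The two colours still form two arcs, and the new number of white sides is
\begin{equation}\label{e:a}
a'=(a-R)^++D\,\mathbf 1_{\mathcal C\text{ is white}}.
\end{equation}

\subsection{Derivation of the critical surface}

\begin{proof}[Proof of Theorem \ref{t:rule}]
By \eqref{e:mu},
\[
\E Z=\Big(1-\int\rho\,d\mu_p\Big)\E D-\E R.
\]
Start from an entirely black boundary of length $\ell$, and let $(a_n)$ follow \eqref{e:a}. Note that $a+Z\le a'\le\max(a+Z,N)$.

Suppose that $\E Z<0$. Each new black cell is adjacent to a black side. On the event \eqref{e:good}, the number of black sides tends to infinity, so there is an infinite black component. By Lemma \ref{l:short}, this has probability tending to $1$ as $\ell\to\infty$. Cells are finite, so finite changes are irrelevant, and the last argument of Step 4 shows that black percolates almost surely.

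Suppose that $\E Z=0$. We have $\P(Z\le-t)\asymp t^{-3/2}$, by \eqref{e:tail} and by considering a right cut at the first step. Also $\P(Z>0)>0$, which gives condition (iii) of Lemma \ref{l:cut}. So that lemma applies. A left cut at the start of a round that leaves a perimeter smaller than $a_n$ removes all black sides. Hence, for large $\ell$, with probability at least $c$ no infinite black component is adjacent to the boundary.

Now explore a map with law $\bP_2$. First treat its two boundary sides as pending, and then start each round from a side next to the oldest corner. Every round ends because cells are finite, and the exploration is exhaustive. L\'evy's zero--one law, applied at the ends of the rounds as in Step 3, shows that black does not percolate.

If $\E Z>0$, replace $\rho$ by the larger rule $(1-t)\rho+t$, where $t\in(0,1)$ is chosen to make $\E Z=0$. By monotonicity, black does not percolate for $\rho$ either.

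We have shown that black percolates if and only if $\int\rho\,d\mu_p>1-\E R/\E D$. The right side does not depend on $\rho$. Taking $\rho$ constant and using Theorem \ref{t:main} identifies it as $(2-2p)/(3-2p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cor}(ii)]
Take $p=0$, and let $\rho$ be the indicator of a set of degrees. The $\mu_0$-mass of the degrees at least $d$ is $t_d=(5/6)^{d-2}(d+4)/6$. It remains to note that
\[
t_8=0.669\ldots>\tfrac23>t_9,\qquad t_{14}=0.336\ldots>\tfrac13>t_{15}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An} O. Angel, Growth and percolation on the uniform infinite planar triangulation, \emph{Geom. Funct. Anal.} 13 (2003).
\bibitem{AC} O. Angel and N. Curien, Percolations on random maps I: half-plane models, \emph{Ann. Inst. H. Poincar\'e Probab. Stat.}51 (2015).
\bibitem{BBT1} A. B\'alint, V. Beffara and V. Tassion, On the critical value function in the divide and color model, \emph{ALEA} 10 (2013).
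\bibitem{BBT2} A. B\'alint, V. Beffara and V. Tassion, Confidence intervals for the critical value in the divide and color model, \emph{ALEA} 10 (2013).
\bibitem{BaCM} A. B\'alint, F. Camia and R. Meester, Sharp phase transition and critical behaviour in 2D divide and colour models, \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem{BCM} O. Bernardi, N. Curien and G. Miermont, A Boltzmann approach to percolation on random triangulations, arXiv:1705.04064.
\bibitem{BS} J. Bj\"ornberg and S. Stef\'ansson, Recurrence of bipartite planar maps, \emph{Electron. J. Probab.} 19 (2014).
\bibitem{BBG} G. Borot, J. Bouttier and E. Guitter, More on the $O(n)$ model on random maps via nested loops: loops with bending energy, \emph{J. Phys. A} 45 (2012).
\bibitem{Bu} T. Budd, The peeling process of infinite Boltzmann planar maps, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{BC} T. Budd and N. Curien, Simple peeling of planar maps with application to site percolation, arXiv:1909.10217.
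\bibitem{Cu} N. Curien, \emph{Peeling Random Planar Maps}, Lecture Notes in Mathematics 2335, Springer, 2023.
\bibitem{CR} N. Curien and L. Richier, Duality of random planar maps via percolation, arXiv:1802.01576.
\bibitem{GJ} G. Grimmett and S. Janson, Random even graphs, \emph{Electron. J. Combin.} 16 (2009).
\bibitem{Ha} O. H\"aggstr\"om, Coloring percolation clusters at random, \emph{Stochastic Process. Appl.} 96 (2001).
\bibitem{Me} L. M\'enard, Percolation probability and critical exponents for site percolation on the UIPT, arXiv:2201.11920.
\bibitem{MN} L. M\'enard and P. Nolin, Percolation on uniform infinite planar maps, \emph{Electron. J. Probab.} 19 (2014), no.~79.
\bibitem{Mi} G. Miermont, An invariance principle for random planar maps, \emph{Discrete Math. Theor. Comput. Sci. Proc.} AG (2006).
\bibitem{Ri} L. Richier, Universal aspects of critical percolation on random half-planar maps, \emph{Electron. J. Probab.} 20 (2015).
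\bibitem{St} R. Stephenson, Local convergence of large critical multi-type Galton--Watson trees and applications to random maps, \emph{J. Theoret. Probab.} 31 (2018).
\bibitem{Tu} W. T. Tutte, On the enumeration of planar maps, \emph{Bull. Amer. Math. Soc.} 74 (1968).
\end{thebibliography}

\end{document}
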